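\documentclass[twocolumn,amsmath,amssymb,aps,pre]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bq}{{\bf q}}\newcommand{\bp}{{\bf p}}
\newcommand{\bP}{{\bf P}}\newcommand{\be}{{\bf e}}
\newcommand{\bn}{{\bf n}}\newcommand{\bv}{{\bf v}}
\newcommand{\bV}{{\bf V}}\newcommand{\bD}{{\bf \Delta}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Breakdown of the fluctuation formula in the Nos\'e-Hoover thermostated Lorentz gas at arbitrarily weak fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Nos\'e-Hoover thermostated periodic Lorentz gas has attracting periodic orbits arbitrarily close to equilibrium. This holds for every dispersing lattice, for an open dense set of response times and for every sufficiently small field strength, in an open set of field directions. In the resulting steady states the Gallavotti-Cohen fluctuation formula fails for the entropy production rate as well as for the phase-space contraction rate, and the current is of order $|\ln|{\bf E}||^{-1/2}$ instead of $|{\bf E}|$. We also prove that, in the canonical ensemble, large contraction rate fluctuations violate the formula at every field strength.
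\end{abstract}

\maketitle

\section{Introduction}

Fluctuation formulas (FFs) are among the few general statements about systems driven out of equilibrium. The first one was found in simulations of a sheared fluid \cite{ecm}. It was followed by the transient theorem of Evans and Searles \cite{es} and by the steady-state theorem of Gallavotti and Cohen \cite{gc}, which rests on the chaotic hypothesis.

The periodic Lorentz gas (PLG) is a model in which this hypothesis can be examined. With a Gaussian isokinetic (GIK) thermostat, finite horizon and a weak field, it has a unique physical steady state that obeys Ohm's law \cite{cels} and the FF \cite{drz}. Stable orbits appear only in strong fields \cite{lloyd,woj}.

Let $\Pi_\tau$ be the steady-state probability density function (PDF) of an observable averaged over a time $\tau$. The FF is the relation
\begin{equation}
\label{ff}
\lim_{\tau\to\infty}\frac1\tau\ln\frac{\Pi_\tau(x)}{\Pi_\tau(-x)}=x\,.
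\end{equation}
The observable is either the phase-space contraction rate (PSCR) or the entropy production rate (EPR).

These two differ for the Nos\'e-Hoover (NH) thermostated PLG. Rateitschak, Klages and Hoover \cite{rkh} observed in this model an attractor that fills phase space at weak fields, and periodic attractors at strong fields. Dolowschi\'ak and Kov\'acs \cite{dk} found numerically that the EPR obeys Eq.~(\ref{ff}) both near and far from equilibrium, whereas the PSCR violates it near equilibrium (see also Ref.~\cite{esr}). Bonetto {\em et al.}\ \cite{bggz} extended an argument of van Zon and Cohen \cite{vzc} to such systems. Assuming chaoticity and exponential energy tails, they predicted that the EPR obeys the FF, while the PSCR obeys it up to its mean value and then saturates. Gilbert \cite{gilbert} confirmed this numerically for the NH thermostated PLG and argued that it persists however weak the field is. To our knowledge none of these steady-state statements has been proved.

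Our main purpose is to show that they are false in general: no threshold field exists below which chaos and the FF are guaranteed, even for the EPR. We also prove a bound on the saturation of the PSCR in the canonical ensemble, with no assumption of chaos. Section~\ref{secsys} defines the model, Sec.~\ref{secres} contains the results and their proofs, and Sec.~\ref{seccon} discusses their scope.

\section{The System}
\label{secsys}

A particle of unit mass and charge moves in the plane among periodically placed scatterers, finitely many per cell. The scatterers are disjoint compact convex sets with smooth boundaries of positive curvature $\kappa$. The horizon may be finite or infinite, so the lattices of Refs.~\cite{rkh,dk,gilbert} are included. Collisions are elastic, and between them
\begin{equation}
\dot\bq=\bp,\quad \dot\bp={\bf E}-\zeta\bp,\quad
\dot\zeta=\frac{1}{\tau_{resp}^2}\Big(\frac{p^2}{2T}-1\Big).
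\end{equation}
The motion is reversible under $(\bq,\bp,\zeta)\mapsto(\bq,-\bp,-\zeta)$.

We measure time in units of $\tau_{resp}$ and speed in units of $\sqrt{2T}$. Put $w=|\bp|$, $\be={\bf E}/|{\bf E}|$ and $\eps=|{\bf E}|\tau_{resp}/\sqrt{2T}$. Then
\begin{equation}
\label{eom}
\dot\bq=\bp,\qquad \dot\bp=\eps\be-\zeta\bp,\qquad \dot\zeta=w^2-1 .
\end{equation}
The PSCR $\sigma$ is minus the divergence of this vector field, and the EPR $\xi$ is the power of the field divided by the temperature. With $h=(w^2+\zeta^2)/2$,
\begin{equation}
\label{balance}
\sigma=2\zeta,\qquad \xi=2\eps\,\be\cdot\bp,\qquad \xi-\sigma=2\dot h .
\end{equation}
Their averages over a time $\tau$ are denoted by $\sigma_\tau$ and $\xi_\tau$. An orbit is called periodic if it repeats up to a lattice vector $\bD$, its displacement.

\section{Analytical Results}
\label{secres}

\begin{theorem}
\label{main}
Fix the scatterers, $T$, and a nonempty open arc $U$ of field directions. There is an open dense set of values $\tau_{resp}>0$ with the following property. For every sufficiently small $\eps>0$ there is a nonempty open set of directions $\be\in U$ for which the system has an exponentially attracting periodic orbit. Its mean current ${\bf J}$ satisfies
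\begin{equation}
\label{current}
{\bf J}\cdot\be=\frac{c+o(1)}{\sqrt{\ln(1/\eps)}}\qquad(\eps\to0)
\end{equation}
with $c>0$. Its four nonzero Lyapunov exponents all equal $-\bar\xi/4$, where $\bar\xi=2\eps\,{\bf J}\cdot\be$.
\end{theorem}

This orbit carries the steady state of an open set of initial conditions. Three consequences follow.
\begin{enumerate}
\item In this steady state $\xi_\tau$ and $\sigma_\tau$ stay within $O(1/\tau)$ of $\bar\xi>0$, by periodicity and Eq.~(\ref{balance}). For large $\tau$ negative values have probability zero. Hence Eq.~(\ref{ff}) fails for both quantities, as does its restricted form in Refs.~\cite{bggz,gilbert}.
\item The conductivity ${\bf J}\cdot\be/\eps$ diverges as $\eps\to0$.
\item The system is not ergodic in the sense of the chaotic hypothesis, since an open set of trajectories converges to one closed curve.
\end{enumerate}

The second result concerns initial states drawn from the canonical distribution, with density proportional to $\exp(-2h)$. We write $\Pr$ for its probabilities.

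\begin{theorem}
\label{pscr}
For all scatterers, all $\eps\ge0$ and $\tau>0$, and every Borel set $B$ with $\Pr(\sigma_\tau\in B)>0$,
\begin{equation}
\label{sat}
\left|\frac1\tau\ln\frac{\Pr(\sigma_\tau\in B)}{\Pr(\sigma_\tau\in-B)}\right|
\le4\eps+\eps^2+\frac{2\pi\eps}{\tau}\,.
\end{equation}
Every set $B=[x,\infty)$ has positive probability.
\end{theorem}

For $B=[x,\infty)$ the FF would make the left-hand side asymptotically at least $x$. In this ensemble the PSCR therefore violates it for all $x>4\eps+\eps^2$.

The mechanism behind Theorem~\ref{main} is that the NH thermostat allows the speed to oscillate and to drop almost to zero. At such moments a weak field is not a small perturbation. We first show that these motions converge to a kicked billiard. We then show that a collision at speed of order $\sqrt\eps$ acts as a focusing lens of adjustable strength, and we use this lens to stabilize an orbit. Stable orbits created by a different singular perturbation of dispersing billiards, a softening of the walls, were found by Turaev and Rom-Kedar \cite{trk}.

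\subsection{The kicked billiard}

Let $g(\zeta)=(2\pi)^{-1/2}\exp(-\zeta^2/2)$, $Z=\sqrt{2\ln(1/\eps)}$, and
\begin{equation}
\bP=\eps^{-1}g(\zeta)\exp(-w^2/2)\,\bp\,.
\end{equation}
This vector is reflected like $\bp$, and Eq.~(\ref{eom}) gives
\begin{equation}
\label{Pdot}
\dot\bP=g(\zeta)\exp(-w^2/2)\,\be-\eps(\be\cdot\bp)\bP\,.
\end{equation}
We consider orbits with $|\bP|$ of order one. They alternate between fast stages, $w>1/2$, and slow stages, $w<1/2$. On the surface $w=1/2$, for each sign of $\zeta$, we use $(\bq,\bP)$ as coordinates. There $\zeta^2=Z^2-2\ln|\bP|+{\rm const}$, so
\begin{equation}
\label{sect}
|\zeta|=Z+O(1/Z),\qquad \partial\zeta/\partial\bP=O(1/Z).
\end{equation}

The {\em kicked billiard} alternates two maps. The {\em kick} is $(\bq,\bP)\mapsto(\bq,\bP+\be)$. The {\em flight} is ordinary billiard motion in the direction of $\bP$, with $|\bP|$ fixed, over a path of length $L$. Here $L=\pi$, which in the original units is
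\begin{equation}
\label{L}
L=\pi\sqrt{2T}\,\tau_{resp}\,.
\end{equation}
In slow stages we use $s=-\zeta$ as time and put $\eta(s)=\eps/g(s)$. Given a constant $\nu>0$, define $s_c<0$ by
\begin{equation}
\label{sc}
\eta(s_c)^2=\eps/\nu\,.
\end{equation}

\begin{lemma}
\label{limit}
As $\eps\to0$ the following limits hold locally in the $C^1$ norm with respect to $(\bq,\bP,\be)$.

(a) A fast stage converges to the flight, provided the flight has no grazing collision and does not begin or end on a scatterer. It lasts a time $O(1)$.

(b) If $|\bP|>1$ and no scatterer is met, a slow stage converges to the kick. Its part before $s=s_c$ converges to the identity. The whole stage lasts a time $2Z+O(1)$.
\end{lemma}

{\em Proof.} (a) Let $\bv=\bp/w$, and let a prime denote the derivative with respect to the path length $\ell$. Then
\begin{gather*}
\bq'=\bv,\qquad \bv'=\eps\,[\be-(\be\cdot\bv)\bv]/w^2,\\
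(\ln|\bP|)'=\eps(\be\cdot\bv)(w^{-2}-1),\\
w'=-\zeta+\eps(\be\cdot\bv)/w,\qquad \zeta'=w-1/w .
\end{gather*}
While $w\ge1/2$, the last line is a harmonic oscillator with bounded forcing. Therefore $w=Z\sin\ell+O(1)$ and $\zeta=-Z\cos\ell+O(1)$. The stage ends at $\ell=\pi+O(1/Z)$ with $w'=-Z+O(1)$, and its duration is $O(1)$.

For $w\ge1/2$ all first derivatives of the right-hand sides are bounded. The terms containing $\eps$ are $O(\eps)$ together with their derivatives, and so are the jumps of $w'$ and $(\ln|\bP|)'$ at collisions. There are finitely many collisions, all transversal. Thus at fixed $\ell$ the variations of $(w,\zeta)$ are bounded, and $(\bq,\bv,\ln|\bP|)$ is $O(\eps)$-close in $C^1$ to billiard motion. The variation of the final length is $-\delta w/w'=O(1/Z)$. This proves (a).

(b) We have $\dot s=1-w^2$ and $\bp\exp(-w^2/2)=\eta\bP$. As long as $|\bP|$ is bounded away from $0$ and $\infty$, $\eta$ is bounded, $w$ is comparable to $\eta$, and $\bp=\eta\bP+O(\eta^3)$. Using $g\eta^2=\eps\eta$ in Eq.~(\ref{Pdot}), we obtain
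\begin{equation}
\label{slow}
\frac{d\bq}{ds}=\eta\bP+O(\eta^3),\qquad
\frac{d\bP}{ds}=g(s)\be+O(\eps\eta).
\end{equation}
The derivatives of the remainders with respect to $\bP$ and $\be$ obey the same bounds.

Since $\eta$ is proportional to $\exp(s^2/2)$, its integral over the range $\eta\le{\rm const}$ is $O(1/Z)$. Between any two values of $s$, therefore, $\bq$ changes by $O(1/Z)$ and $\bP$ changes by $\be\int g\,ds+O(\eps)$, both in $C^1$. In particular $\bP$ stays near the segment from $\bP$ to $\bP+\be$, which avoids zero.

The stage runs from $s=-Z+O(1/Z)$ to $s=Z+O(1/Z)$. By Eq.~(\ref{sect}), the variations of these end points contribute only $O(1/Z)$. The integral of $g$ over the stage tends to one, and its integral up to $s_c$ tends to zero. The duration is $\int ds/(1-w^2)=2Z+O(1)$. $\square$

\subsection{A collision at almost zero speed}

Let $\bq(r)$ parametrize the boundary of a scatterer. Let $\bn$ be the normal pointing out of the scatterer, and $R=1-2\bn\bn^{\sf T}$ the reflection.

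A {\em wall orbit} of the kicked billiard starts at a boundary point $\bq_0$ with momentum $\bP_0$. It makes $k$ kicks, each followed by a flight, and arrives at $\bq_0+\bD$ with momentum $R\bP_0$. We require that its other collisions be nongrazing and not coincide with kicks, that $|\bP|>1$ throughout, and that at $\bq_0$
\begin{equation}
\label{signs}
\be\cdot\bn<0<(\bP_0+\be)\cdot\bn\,.
\end{equation}

Let $G$ be the composition of these kicks and flights with the translation by $-\bD$. In defining $G$ we disregard the boundary at the start of the first flight and at the end of the last one, so $G$ is smooth near $(\bq_0,\bP_0)$. The wall orbit solves
\begin{equation}
\label{fix}
G(\bq(r),\bP;\be)=(\bq(r),R(r)\bP).
\end{equation}
These are four equations for $r$, $\bP$ and the angle of $\be$. We call the orbit {\em nondegenerate} if their Jacobian is invertible.

Let $M$ be the derivative of $G$ in $(\bq,\bP)$, followed by the usual linearized billiard collision at $\bq_0$. Define the lens
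\begin{equation}
\Lambda_\mu(\delta\bq,\delta\bP)=\big(\delta\bq,\ \delta\bP-\mu(\bn\cdot\delta\bq)\bn\big).
\end{equation}

\begin{lemma}
\label{lens}
Suppose there is a nondegenerate wall orbit with $\be\cdot\bD\ne0$, and that for some $\mu>0$ the matrix $\Lambda_\mu M$ has four distinct eigenvalues of modulus one. Then for all small $\eps$ there is a nonempty open set of field directions, within $o(1)$ of $\be$, with an attracting orbit as described in Theorem~\ref{main}.
\end{lemma}

{\em Proof. Existence.} Choose $\nu$ so that $\mu=2\nu|\be\cdot\bn|/(\bP_0\cdot\bn)$. Let $G_\eps$ be the NH evolution from the level $s=s_c$ of one slow stage to the same level $k$ slow stages later. We translate by $-\bD$ and disregard the boundary as in $G$.

By Lemma~\ref{limit}, $G_\eps\to G$ in $C^1$. By nondegeneracy, Eq.~(\ref{fix}) with $G_\eps$ in place of $G$ has a solution converging to the given one. Near its beginning this solution has $\bP\cdot\bn>0$, by Eq.~(\ref{signs}), and near its end it has $\bP\cdot\bn<0$. Both pieces thus lie outside the tangent line, and by convexity they do not meet the disregarded boundary. We have obtained a true periodic orbit, with one collision at $s=s_c$.

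{\em Linearization.} Write Eq.~(\ref{slow}) as $d\bq/ds={\bf X}$, $d\bP/ds={\bf Y}$, and mark values before and after this collision by $\mp$. A neighboring trajectory collides later by $\delta s=-\bn\cdot\delta\bq^-/(\bn\cdot{\bf X}^-)$. The variations at equal $s$ therefore obey $\delta\bq^+=R\,\delta\bq^-$ and
\[
\delta\bP^+=R\,\delta\bP^-+(\partial_rR)\bP^-\delta r+(R{\bf Y}^--{\bf Y}^+)\delta s,
\]
where $\delta r$ is the shift of the collision point. Since ${\bf X}^-$ is parallel to $\bP^-$, the first two terms are those of the usual billiard collision.

By Eq.~(\ref{slow}), $R{\bf Y}^--{\bf Y}^+=-2g(\be\cdot\bn)\bn+O(\eps\eta)$ and $\bn\cdot{\bf X}^-=\eta\,\bn\cdot\bP^-+O(\eta^3)$. Equation~(\ref{sc}) gives $g/\eta=\nu$. The last term thus converges to
\[
2\nu\,\frac{\be\cdot\bn}{\bP^-\!\cdot\bn}(\bn\cdot\delta\bq^-)\bn=-\mu(\bn\cdot\delta\bq^+)\bn\,.
\]
Hence the monodromy matrix $M_\eps$ of the periodic orbit converges to $\Lambda_\mu M$.

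{\em Moduli.} We use the conformally symplectic structure of NH dynamics \cite{dm,wl}. On the unfolded plane put $\chi=\eps\,\be\cdot\bq-h$, so that $\dot\chi=\zeta$, and
\[
\omega=\exp(\chi)\,(\bp\cdot d\bq+\zeta\,d\chi).
\]
Along the vector field (\ref{eom}), the contraction of $\omega$ is $2h\exp\chi$, and its Lie derivative is $d(2h\exp\chi)$. By Cartan's formula the vector field lies in the kernel of $d\omega$. Reflections preserve the restriction of $\omega$ to the boundary. So $d\omega$ is preserved by maps between transversal sections.

On the section $\zeta=0$, $w<1$, the form $d\omega$ is nondegenerate. Translation by $-\bD$ multiplies it by $\exp(-\eps\,\be\cdot\bD)$. It follows that $\exp(\eps\,\be\cdot\bD/2)M_\eps$ is similar to a real symplectic matrix, and its spectrum is invariant under $\lambda\mapsto1/\bar\lambda$. For small $\eps$ exactly one of its eigenvalues lies near each eigenvalue of $\Lambda_\mu M$, so each must have modulus one. All eigenvalues of $M_\eps$ therefore satisfy
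\begin{equation}
\label{moduli}
|\lambda|=\exp(-\eps\,\be\cdot\bD/2).
\end{equation}

If $\be\cdot\bD>0$ the orbit attracts. Otherwise it repels, and its time reverse is an attractor in the same field, with displacement $-\bD$. The period is $2kZ+O(1)$. This gives Eq.~(\ref{current}), and Eq.~(\ref{moduli}) gives the exponents. All collisions are transversal and no multiplier equals one, so the orbit and these properties persist under small changes of $\be$. $\square$

\subsection{Stabilizing a billiard orbit}

We now keep the scatterers fixed and vary $L$. Take a nongrazing periodic orbit of the ordinary billiard, possibly traversed several times. Suppose it has length $\ell_0$, an {\em odd} number of collisions, and displacement $\bD\neq0$. It has no head-on collision, because an orbit with one retraces itself and has $\bD=0$.

Start at a collision with normal $\bn$. For $0\le j<k$, let $\bv_j$ be the direction of motion at path length $j\ell_0/k$, with $\bv_0$ the outgoing direction. Put $\bV=\sum_j\bv_j$.

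\begin{lemma}
\label{orbit}
Assume that

(i) the marked points with $j\ge1$ are not collisions;

(ii) $\bV\ne0$, and a unit vector $\be_0\perp\bV$ satisfies $\be_0\cdot\bn<0$ and $\be_0\cdot\bD\neq0$;

(iii) some $\bv_j$ with $j\ge1$ is not parallel to $\be_0$.

Then the hypotheses of Lemma~\ref{lens} hold for all $L$ in some interval $(\ell_0/k,\ell_0/k+\delta)$, and $\be\to\be_0$ as $L\downarrow\ell_0/k$.
\end{lemma}

{\em Proof.} Multiply momenta by $\beta=1/|\bP_0|$. The initial momentum is then a unit vector and the kicks are $\beta\be$. The parameter $\mu$ is rescaled by the same positive factor. We take $\beta$ small; $\beta=0$ is the ordinary billiard.

Let $\bv^\perp$ be $\bv$ rotated by $\pi/2$, and write
\[
\delta\bq=z\bv+y\bv^\perp,\qquad \delta\bP=u\bv+\psi\bv^\perp .
\]
A straight piece of length $\ell$, and a collision with angle of incidence $\varphi$, both leave $(z,u)$ unchanged. They act on $(y,\psi)$ by
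\begin{equation}
\label{jacobi}
\begin{pmatrix}1&\ell/|\bP|\\0&1\end{pmatrix},\qquad
-\begin{pmatrix}1&0\\2\kappa|\bP|/\cos\varphi&1\end{pmatrix},
\end{equation}
respectively. The $j$th kick only rotates the frame, by an angle $\alpha_j=\beta\,\be\cdot\bv_j^\perp+O(\beta^2)$:
\begin{equation}
\label{rot}
(z,y)\mapsto(z\cos\alpha_j+y\sin\alpha_j,\ y\cos\alpha_j-z\sin\alpha_j),
\end{equation}
and likewise for $(u,\psi)$. Let $D_0$ be the product of the matrices (\ref{jacobi}) along the billiard orbit. Its determinant is one. As the number of collisions is odd, all its entries are negative and ${\rm tr}\,D_0<-2$.

{\em Existence.} We express Eq.~(\ref{fix}) as the vanishing of four mismatches. They are the position transverse to the final velocity, the direction of $\bP$, the longitudinal position, and the change of $|\bP|$ divided by $\beta$. The last one extends smoothly to $\beta=0$, where it equals $\bV\cdot\be$.

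As unknowns take $r$, the direction of $\bP$, the length $L$, and the angle of $\be$. At $\beta=0$ the Jacobian is block triangular. Its first block is $D_0-1$ up to changes of coordinates, and its other two diagonal entries are $k$ and $\pm|\bV|$. The implicit function theorem gives a smooth family of solutions, with $L(0)=\ell_0/k$ and $\be(0)=\be_0$. For small $\beta>0$ they are wall orbits with $\be\cdot\bD\ne0$, by (i) and (ii).

The billiard orbit is the shortest periodic polygon with vertices in the same sequence of scatterers. Indeed, length is a convex function of the vertices, and the reflection law is its optimality condition. By (iii), the kicked path has a corner of angle comparable to $\beta$ away from the scatterers. Cutting this corner shows that $kL(\beta)\ge\ell_0+c_1\beta^2$ with $c_1>0$. By smoothness, $L'(\beta)>0$ for small $\beta>0$.

Thus $L(\beta)$ covers an interval $(\ell_0/k,\ell_0/k+\delta)$. The kernel of the Jacobian with respect to all five variables, $\beta$ included, is the tangent to the family. This tangent has a nonzero $L$ component. At fixed $L$ the orbit is therefore nondegenerate.

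{\em Choice of the lens.} The matrix $\Lambda_\mu M$ is symplectic, so
\[
\det(\Lambda_\mu M-\lambda)=\lambda^2(\rho-\rho_1)(\rho-\rho_2),\qquad \rho=\lambda+\lambda^{-1}.
\]
It suffices to make $\rho_1$ and $\rho_2$ distinct points of $(-2,2)$.

Write $\bn=n_z\bv_0+n_y\bv_0^\perp$. Both components are nonzero, since the collision is neither grazing nor head-on. At $\beta=0$ the matrix is block triangular in the order $z$, $(y,\psi)$, $u$, and
\[
\rho_1=2,\qquad \rho_2={\rm tr}\,D_0-\mu n_y^2(D_0)_{12}.
\]
Fix $\mu={\rm tr}\,D_0/[n_y^2(D_0)_{12}]$, which is positive. For small $\beta$ the roots are then real, with $\rho_1$ near $2$ and $\rho_2$ near $0$. It remains to show that $\rho_1<2$, that is, $\det(\Lambda_\mu M-1)>0$.

{\em The sign of the determinant.} In blocks corresponding to $(z,u)$ and $(y,\psi)$, Eqs.~(\ref{jacobi}) and (\ref{rot}) give
\[
M=\begin{pmatrix}A&B\\C&D\end{pmatrix},
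\]
with $A=1+O(\beta^2)$, $B,C=O(\beta)$ and $D=D_0+O(\beta)$. The Schur complement
\[
S=A-1-B(D-1)^{-1}C
\]
is $O(\beta^2)$. Hence $\det(M-1)=\det(D-1)\det S=O(\beta^4)$. By the block inversion formula, the adjugate of $M-1$ has upper left block $\det(D-1)\,{\rm adj}\,S$, and its other blocks are $O(\beta^3)$.

Now $\det(\Lambda_\mu M-1)=\det(M-\Lambda_{-\mu})$, and $\Lambda_{-\mu}-1$ has rank one. Expanding the determinant in this rank-one term, and using $({\rm adj}\,S)_{zu}=-S_{zu}$, we find
\begin{equation}
\label{det}
\det(\Lambda_\mu M-1)=\mu n_z^2\,(2-{\rm tr}\,D_0)\,S_{zu}+O(\beta^3).
\end{equation}

To evaluate $S_{zu}$, take the variation that starts with $z=0$, $u=1$ and has the same $(y,\psi)$ at the beginning and at the end. Then $S_{zu}$ is the final value of $z$. Along this variation $y,\psi=O(\beta)$, $z=O(\beta^2)$ and $u=1+O(\beta^2)$.

At the $j$th kick, $z$ gains $\alpha_jy+O(\beta^3)$ and the product $y\psi$ loses $\alpha_jy+O(\beta^3)$. Between kicks $z$ is constant and $y\psi$ increases according to Eq.~(\ref{jacobi}). Since $y\psi$ returns to its initial value,
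\[
S_{zu}=\int\frac{\psi^2}{|\bP|}\,d\ell+\sum_{\rm collisions}\frac{2\kappa|\bP|}{\cos\varphi}\,y^2+O(\beta^3).
\]
At the kick provided by (iii), $\psi$ jumps by an amount comparable to $\beta$. So $|\psi|$ is at least of that order on one of the two adjacent straight pieces, and $S_{zu}\ge c_2\beta^2$ with $c_2>0$. The determinant (\ref{det}) is thus positive for small $\beta>0$. $\square$

\subsection{Proof of Theorem~\ref{main}}

Lemma~\ref{odd} of the Appendix provides a nongrazing periodic billiard orbit with an odd number of collisions, whose displacement $\bD_*\neq0$ is perpendicular to some $\be_*\in U$. Let $\ell_*$ be its length.

The jumps of $\bv\cdot\be_*$ at its collisions add up to zero. Suppose they all vanished. Then every normal would be perpendicular to $\be_*$, and $\bv\cdot\be_*$ would be constant, hence zero. The collisions would be head-on, which is impossible. We can therefore start at a collision with $\be_*\cdot\bn<0$. Let $\bv^\mp$ be the directions before and after it.

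Traverse the orbit $m$ times, where $m$ is odd, and let $k$ be a large prime not dividing $m$. Modulo $\ell_*$, the marked points are the multiples of $\ell_*/k$, each taken once. We verify the assumptions of Lemma~\ref{orbit}.
\begin{enumerate}
\item Each of the other collisions is a marked point for at most one prime $k$. So (i) holds for large $k$.
\item As a Riemann sum, $\bV=k\bD_*/\ell_*+O(1)$. For large $k$ we can thus choose $\be_0\perp\bV$ close to $\be_*$, with $\be_0\in U$ and $\be_0\cdot\bn<0$. The same applies to the reversed orbit, whose sum $\bV^{\rm rev}$ satisfies
\[
\bV+\bV^{\rm rev}=\bv^+-\bv^-=2\cos\varphi\;\bn\,.
\]
Since $\bn$ is not parallel to $\bD_*$, one of the two sums is not parallel to $\bD_*$. For that orientation $\be_0\cdot\bD_*\ne0$, and (ii) holds.
\item The vectors $\bv^+$ and $\bv^-$ are not parallel. For large $k$ both adjacent free paths contain marked points in their interiors. This gives (iii).
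\end{enumerate}

The lower bound on $k$ does not depend on $m$, so the admissible numbers $m\ell_*/k$ are dense in $(0,\infty)$. Lemma~\ref{orbit} attaches to each of them an open interval of values of $L$, which we shorten so that $\be\in U$. The union of these intervals is open and dense. Equation~(\ref{L}) and Lemma~\ref{lens} complete the proof. $\square$

\subsection{Proof of Theorem~\ref{pscr}}

The flow is defined for all times for almost every initial state, by the usual argument: $h$ cannot blow up, and the flux through the boundaries is finite on bounded sets.

We first bound the EPR along every trajectory. Put $W=\sqrt{1+w^2}$ and $\Phi=\arctan(\zeta/W)$. The function $\Phi$ is continuous at collisions, and Eq.~(\ref{eom}) gives
\[
\dot\Phi=\frac{w^2}{W}-\frac{W+\eps\zeta\,\be\cdot\bp/W}{W^2+\zeta^2}\ \ge\ (w-1)-\Big(1+\frac\eps2\Big).
\]
As $|\Phi|<\pi/2$, the path length in time $\tau$ is at most $(2+\eps/2)\tau+\pi$. Therefore
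\begin{equation}
\label{xibound}
|\xi_\tau|\le4\eps+\eps^2+2\pi\eps/\tau\,.
\end{equation}

Next we use the change of variables of Evans and Searles \cite{es}. Evolution for a time $\tau$ followed by time reversal is an involution that changes the sign of $\sigma_\tau$. Its Jacobian is $\exp(-\tau\sigma_\tau)$. By Eq.~(\ref{balance}) it multiplies canonical probabilities by $\exp(-\tau\xi_\tau)$, so
\[
\Pr(\sigma_\tau\in-B)=\int_{\sigma_\tau\in B}\exp(-\tau\xi_\tau)\,d\!\Pr .
\]
Together with Eq.~(\ref{xibound}) this gives Eq.~(\ref{sat}). Finally $\dot\zeta\ge-1$, so every initial state with $\zeta\ge x/2+\tau$ has $\sigma_\tau\ge x$. $\square$

\section{Conclusion}
\label{seccon}

We have shown that the steady-state FF can fail in the NH thermostated PLG at arbitrarily weak fields, on every dispersing lattice. The failure affects the EPR too, so it cannot be repaired by subtracting a total derivative from the PSCR. For finite horizon this separates the NH thermostat from the GIK thermostat, for which a weak field guarantees both Ohm's law and the FF \cite{cels,drz}. The cause is that NH dynamics places no lower bound on the speed. For the PSCR we have also obtained an explicit saturation bound, valid at all fields and all averaging times.

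The scope of these results should be noted. Theorem~\ref{pscr} concerns the canonical ensemble and not a steady state. Theorem~\ref{main} covers an open dense set of response times, not all of them. It gives no estimate of the field threshold, of the width of the set of directions, or of the basin of attraction, and we expect all three to be small. The finite-time data of Refs.~\cite{dk,gilbert} are therefore not contradicted. Whether they describe a coexisting chaotic steady state or a long transient remains open.

\appendix*
\section{Odd periodic orbits}

\begin{lemma}
\label{odd}
Given any nonempty open cone of directions, the ordinary billiard has a nongrazing periodic orbit with an odd number of collisions and a nonzero displacement in that cone.
\end{lemma}

We use Sinai's theorem \cite{sinai}: on a torus with scatterers as in Sec.~\ref{secsys}, the collision map $F$ is mixing for its invariant probability measure, proportional to $\cos\varphi\,dr\,d\varphi$. The closing argument is of the type introduced by Katok \cite{katok}. The use of a doubled cell to control displacements is borrowed from Ref.~\cite{dim3}.

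{\em Proof.} For a collision state $X$, let $b(X)$ be the smaller of $\cos\varphi$ and the distance of the next free path from the scatterers that it does not join. The invariant measure is the uniform measure on lines, so the set $\{b<t\}$ has measure $O(t)$. Hence for some $c_0>0$ there is a set of positive measure on which
\[
b(F^jX)\ge c_0/(1+j^2)\quad\mbox{for all }j\in\mathbb Z .
\]
Let $\mathcal A$ be a subset of positive measure and diameter at most $\delta$. A {\em loop} is an orbit segment from $\mathcal A$ to a lattice translate of $\mathcal A$.

{\em Closing.} We claim that, for small $\delta$, every cyclic chain of loops is followed by a nongrazing periodic orbit with the same sequence of scatterers.

Join the loops into a periodic polygon with vertices $r_j$. Let $d_j$ be the number of steps from $j$ to the nearest junction. The gradient of the length $\mathcal L$ with respect to the $r_j$ is $O(\delta)$ where $d_j\le1$, and it vanishes elsewhere. In the variables $x_j=\cos\varphi_j\,\delta r_j$ the Hessian is
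\[
\sum_j\frac{(x_j+x_{j+1})^2}{\ell_j}+\sum_j\frac{2\kappa_j}{\cos\varphi_j}\,x_j^2 ,
\]
up to $O(\delta)$ terms at the junctions. The free paths $\ell_j$ are bounded below.

This matrix is uniformly diagonally dominant and has bounded off-diagonal entries. Its inverse is therefore bounded in the norm $\|x\|=\max_j|x_j|\theta^{-d_j}$, for some $\theta<1$ depending only on the scatterers. The third derivatives of $\mathcal L$ in the $r_j$ are bounded. So the nonlinear part of the $j$th equation of $\nabla\mathcal L=0$ is at most a constant times $(1+d_j)^6\max_{|i-j|\le1}x_i^2$. It is thus $O(\|x\|^2)$ in this norm, with Lipschitz constant $O(\|x\|)$.

The contraction principle yields a critical point with $\|x\|=O(\delta)$, uniformly over all chains. The vertices move by $O(\delta(1+d_j^2)\theta^{d_j})$, which for small $\delta$ is much less than the margins $c_0/(1+d_j^2)$. The critical polygon is therefore an unobstructed, nongrazing billiard orbit.

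{\em Choice of the chain.} By mixing there is a loop with an odd number of collisions. Let $\bD_0$ be its displacement. By mixing on the cell doubled in both directions, loop displacements take all four values modulo twice the lattice, each on a set of positive measure. Hence they do not lie on one line through the origin.

The displacement at the first return to $\mathcal A$ has mean zero. This follows from Kac's formula, because the free-flight vector is integrable and has mean zero by time reversal. If all loop displacements lay in a closed half-plane bounded by a line through the origin, almost all would lie on that line, which we have just excluded. Their nonnegative combinations therefore fill the plane, and some chain has a nonzero displacement $\bD_1$ in the given cone.

Follow the odd loop by $2N$ copies of this chain. The number of collisions is odd, and the displacement $\bD_0+2N\bD_1$ lies in the cone for large $N$. Closing this chain gives the required orbit. $\square$

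\begin{thebibliography}{99}

\bibitem{ecm} D.J. Evans, E.G.D. Cohen and G.P. Morriss, Phys. Rev. Lett. {\bf 71}, 2401 (1993).

\bibitem{es} D.J. Evans and D.J. Searles, Phys. Rev. E {\bf 50}, 1645 (1994); Adv. Phys. {\bf 51}, 1529 (2002).

\bibitem{gc} G. Gallavotti and E.G.D. Cohen, J. Stat. Phys. {\bf 80}, 931 (1995).

\bibitem{cels} N.I. Chernov, G.L. Eyink, J.L. Lebowitz and Ya.G. Sinai, Commun. Math. Phys. {\bf 154}, 569 (1993).

\bibitem{drz} M.F. Demers, L. Rey-Bellet and H.-K. Zhang, Commun. Math. Phys. {\bf 363}, 699 (2018), arXiv:1712.01112.

\bibitem{lloyd} J. Lloyd, L. Rondoni and G.P. Morriss, Phys. Rev. E {\bf 50}, 3416 (1994).

\bibitem{woj} M.P. Wojtkowski, J. Math. Pures Appl. {\bf 79}, 953 (2000).

\bibitem{rkh} K. Rateitschak, R. Klages and W.G. Hoover, J. Stat. Phys. {\bf 101}, 61 (2000).

\bibitem{dk} M. Dolowschi\'ak and Z. Kov\'acs, Phys. Rev. E {\bf 71}, 025202(R) (2005), arXiv:nlin/0401036.

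\bibitem{esr} D.J. Evans, D.J. Searles and L. Rondoni, Phys. Rev. E {\bf 71}, 056120 (2005).

\bibitem{bggz} F. Bonetto, G. Gallavotti, A. Giuliani and F. Zamponi, J. Stat. Phys. {\bf 123}, 39 (2006).

\bibitem{vzc} R. van Zon and E.G.D. Cohen, Phys. Rev. Lett. {\bf 91}, 110601 (2003).

\bibitem{gilbert} T. Gilbert, Phys. Rev. E {\bf 73}, 035102(R) (2006), arXiv:cond-mat/0602458.

\bibitem{trk} D. Turaev and V. Rom-Kedar, Nonlinearity {\bf 11}, 575 (1998).

\bibitem{dm} C.P. Dettmann and G.P. Morriss, Phys. Rev. E {\bf 55}, 3693 (1997).

\bibitem{wl} M.P. Wojtkowski and C. Liverani, Commun. Math. Phys. {\bf 194}, 47 (1998).

\bibitem{sinai} Ya.G. Sinai, Russ. Math. Surv. {\bf 25}, 137 (1970); N. Chernov and R. Markarian, {\em Chaotic Billiards} (AMS, Providence, 2006), Chap.~6.

\bibitem{katok} A. Katok, Publ. Math. IH\'ES {\bf 51}, 137 (1980).

\bibitem{dim3} {\em Sinai billiards and the Lorentz gas in dimension three}, arXiv:2612.34990 (2026).

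\end{thebibliography}
\end{document}
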